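# Sharp thresholds for scattering and decay in the quartic Benjamin–Bona–Mahony equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Small solutions of the quartic generalized BBM equation were known to scatter and to decay like $t^{-1/3}$ for spatially localized data in $H^{100}$. We prove scattering for small data in $\dot H^{-1/6}\cap H^{1/2}$, with no spatial weight. For localized data we prove the $t^{-1/3}$ decay estimate in $H^{7/4}$, for every integer power $p\ge4$. The exponents $-1/6$, $1/2$ and $7/4$ are all optimal.

## 1. Introduction

We study real solutions of
$$u_t-u_{xxt}+\partial_x(u+u^p)=0,\qquad u(0)=u_0,\qquad x\in\mathbb R. \tag{1}$$
Put $D=-i\partx_x$ and
$$\omega(\xi)=\frac{\xi}{1+\xi^2},\qquad U(t)=e^{-it\omega(D)},\qquad L=\partial_t+i\omega(D).$$
Then (1) reads $Lu=-i\omega(D)u^p$. The *profile* of $u$ is $f(t)=U(-t)u(t)$. We say that $u$ *scatters* in a space if $f(t)$ has limits $u_\pm$ in that space as $t\to\pm\infty$.

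For $s\ge1/2$ let $\mathcal H^s=\dot H^{-1/6}\cap H^s$. The operator $\omega(D)$ maps $L^2$ to $\mathcal H^{1/2}$, we have $H^{1/2}\subset L^{2p}$, and $H^s$ is an algebra for $s>1/2$. So (1) is a locally Lipschitz ODE in $\mathcal H^s$ and in $H^s$, and solutions are unique. The $H^1$ norm is conserved.

### Previous results

Albert [1] and Dziubański–Karch [3] proved decay and scattering of small solutions for $p>5$. Morgan [11] treated $p=4$ under the hypothesis
$$\|\hat u_0\|_{L^\infty}+\|xu_0\|_{L^2}+\|u_0\|_{H^s}\ll1,\qquad s\ge100. \tag{2}$$
He proved $t^{-1/3}$ decay and scattering in $L^2$ (and, by interpolation, in $H^r$ for $r<100$), with a bound on the $H^s$ norm that grows slowly in time. He asked for the sharp regularity threshold for scattering. Chen and Zhang [2] then proved decay and $H^s$ scattering for $p=5$, also under (2). To my knowledge these are the best results for $p=4,5$.

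At low regularity, Kim and Kwak [7] proved local well-posedness for $p=4$ in $H^s$, $s\ge1/4$. They list the global theory below $H^1$ for even $p$ as open.

### New results

**Theorem 1 (scattering without weights).** Let $p=4$ and $s\ge1/2$. There is $\varepsilon_s>0$ such that, if $u_0\in\mathcal H^s$ and $\|u_0\|_{\mathcal H^{1/2}}\le\varepsilon_s$, then $u$ is global, scatters in $\mathcal H^s$, and satisfies
$$\sup_t\|u(t)\|_{\mathcal H^s}+\|u\|_{L^8(\mathbb R^2)}\lesssim_s\|u_0\|_{\mathcal H^s}.$$
The maps $u_0\mapsto u_\pm$ are bi-Lipschitz bijections between neighbourhoods of $0$ in $\mathcal H^{1/2}$.

**Theorem 2 (decay).** Let $p\ge4$ be an integer. If $\varepsilon=\|u_0\|_{H^{7/4}}+\|xu_0\|_{L^2}$ is small enough, then $u$ scatters in $H^{7/4}$, and for $t\ge0$,
$$\|u(t)\|_{L^\infty}\lesssim\varepsilon(1+t)^{-1/3},\qquad \|u(t)-U(t)u_+\|_{L^2}\lesssim\varepsilon(1+t)^{-1/5}.$$

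**Theorem 3 (sharpness).**

(a) Let $p=4$ and $0\le s<1/2$. There are global solutions that do not scatter in $L^2$ and for which $\|u_0\|_{\dot H^{-1/6}}$ and the norm in (2) are arbitrarily small.

(b) Let $p=4$, $r>-1/6$ and $s\ge0$. There are global solutions that do not scatter in $L^2$ and are arbitrarily small in $\dot H^r\cap H^s$.

(c) The $L^\infty$ estimate of Theorem 2 is false if $H^{7/4}$ is replaced by $H^s$ with $0\le s<7/4$.

In particular, for $p=4$, smallness of the norm in (2) implies scattering exactly when $s\ge1/2$. This answers Morgan's question. The papers [2, 11] also bound $\|\hat f\|_{L^\infty}$ and $\|xf\|_{L^2}$ as part of their bootstrap. We do not use or reprove those bounds.

### Methods

At low frequencies, the proof of Theorem 1 follows the quartic KdV theory of Tao [15] and Koch–Marzuola [8], using the spaces of Koch–Tataru [9] and Hadac–Herr–Koch [4]. Two further ingredients are needed.

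- We introduce a norm that retains the endpoint bilinear $L^2$ estimate and is compatible with Duhamel's formula. It is built on the interaction Morawetz (div-curl) argument of Planchon–Vega [12], Ifrim–Tataru [5] and Wang–Zhou [16].
- We prove a critical estimate for the coupling between the inflection points $0$ and $\pm\sqrt3$ of $\omega$ (Lemma 8).

The proof of Theorem 2 combines Strauss's $L^{q'}\to L^q$ method [14], normal forms [13], and the separation of waves with different velocities.

### Notation

We write $\langle x\rangle=1+|x|$. The *spectrum* of a function is its Fourier support in $x$. We fix an even smooth function $\chi$ with $1_{[-1,1]}\le\chi\le1_{[-2,2]}$. With $\gamma=(1+\xi^2)^{-1}$,
$$\omega=\xi\gamma,\qquad \omega'=2\gamma^2-\gamma=2(\gamma-\tfrac14)^2-\tfrac18,\qquad \omega''=2\xi(\xi^2-3)\gamma^3. \tag{3}$$
Also $\omega'''\ne0$ for $1\le|\xi|\le2$. The tangent line to $\omega$ at $\pm\sqrt3$ is $\pm\alpha_*-\xi/8$, where $\alpha_*=3\sqrt3/8$.

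## 2. Function spaces

In Sections 2–4, $\|u\|_q$ denotes the space-time norm when $u$ depends on $(t,x)$.

### 2.1. Standard facts

For $u:\mathbb R\to L^2$ with right-continuous profile $f$, put
$$\|u\|_V=\sup_t\|f(t)\|_2+\sup_{t_0<\dots<t_n}\Big(\sum_k\|f(t_{k+1})-f(t_k)\|_2^2\Big)^{1/2}.$$
A *$q$-atom* is a finite sum $\sum_k1_{[t_k,t_{k+1})}(t)U(t)\phi_k$ with $\sum\|\phi_k\|_2^q\le1$; infinite endpoints are allowed. Let $U^q$ be the corresponding atomic space. We use the embedding
$$V\subset U^q\qquad(q>2)$$
from [9, 4]. It is stated there for $f(-\infty)=0$, and subtracting a free wave removes that condition. A linear or bilinear $L^q_{t,x}$ estimate for free waves extends to $U^q$, by summing over the intervals of the atoms.

If $\phi,\phi'$ have spectra in intervals $E,E'$, then
$$\begin{gathered}
\|U(t)\phi\|_6\lesssim(\inf_E|\omega''|)^{-1/6}\|\phi\|_2,\qquad \|U(t)\phi\|_8\lesssim(\inf_E|\omega'''|)^{-1/8}\|\phi\|_2,\\
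\|U(t)\phi\cdot U(t)\phi'\|_2\lesssim\operatorname{dist}(\omega'(E),\omega'(E'))^{-1/2}\|\phi\|_2\|\phi'\|_2.
\end{gathered}\tag{4}$$
The first two are the Strichartz estimates given by van der Corput's lemma and $TT^*$. The third follows from Plancherel and the change of variables $(\xi,\xi')\mapsto(\xi+\xi',\omega(\xi)+\omega(\xi'))$.

Let $0<\delta<1/100$, to be fixed in Section 3. A *cell* is an interval $I=\pm[e^{(k-1)\delta},e^{(k+1)\delta}]$, $k\in\mathbb Z$. Put
$$\xi_I=\pm e^{k\delta},\qquad \omega_I=\omega(\xi_I),\qquad m_I=\max(|\xi_I|^{-1/6},|\xi_I|^{1/2}).$$
Let $1=\sum_IP_I$ be a smooth partition of unity subordinate to the cells, made of dilates and reflections of one symbol.

Call a cell *special* if it contains $\sqrt3$ or $-\sqrt3$. If $u$ has spectrum in $I$, then (4), Bernstein's inequality and interpolation give
$$\begin{gathered}
\|u\|_\infty\lesssim|\xi_I|^{1/2}\|u\|_V,\qquad \|u\|_8\lesssim_\delta m_I\|u\|_V,\\
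\|u\|_6\lesssim_\delta m_I\|u\|_V\quad\text{if $I$ is not special.}
\end{gathered}\tag{5}$$

### 2.2. A norm for the bilinear estimate

The embedding $V\subset U^q$ does not transfer the bilinear estimate in (4), since it needs $q>2$. We add a second norm for this purpose. Let
$$J_I=\omega'(\xi_I)+[-C_0\delta\omega_I^2,\ C_0\delta\omega_I^2],$$
where $C_0$ is the absolute constant of Lemma 4. We have
$$|\omega^{(n)}(\xi)|\lesssim_n|\xi|^{1-n}\omega(\xi)^2\qquad(n\ge2). \tag{6}$$
Hence, for every $\xi\in I$, the interval $J_I$ lies within $O(\delta\omega(\xi)^2)$ of $\omega'(\xi)$.

An *$I$-density* is a function $\rho(t,x)\ge0$, together with a current $j(t,x)\in\rho(t,x)J_I$, such that $\partial_xj\in L^\infty_tL^1_x$ and
$$[\rho]:=\|\rho\|_{L^\infty_tL^1_x}+\|\partial_t\rho+\partial_xj\|_1<\infty .$$
Sums, positive multiples and translates of $I$-densities are $I$-densities.

**Lemma 4.** (a) For a suitable absolute $C_0$ the following holds. If $u\in C_b(\mathbb R;L^2)$ has spectrum in $I$ and $Lu\in L^1_tL^2_x$, then there is an $I$-density with
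$$|u|^2\le\rho,\qquad[\rho]\lesssim\|u\|_{L^\infty_tL^2_x}^2+\|\bar u\,Lu\|_1 .$$

(b) If $\rho$ is an $I$-density, $\tilde\rho$ is an $I'$-density and $\nu=\operatorname{dist}(J_I,J_{I'})>0$, then $\iint\rho\tilde\rho\le3\nu^{-1}[\rho][\tilde\rho]$.

*Proof.* (a) Put $h=\delta|\xi_I|$ and $c=\omega'(\xi_I)$. Let $k$ be the convolution kernel of the real symbol
$$\big(\omega(\xi)-\omega_I-c(\xi-\xi_I)\big)\,\chi\big((\xi-\xi_I)/2h\big).$$
Then $k(-y)=\overline{k(y)}$. By (6), $|k(y)|\lesssim\delta\omega_I^2h^2\langle hy\rangle^{-10}$, uniformly in $I$ and $\delta$.

With $G_y(x)=\operatorname{Im}\big(k(y)\bar u(x)u(x-y)\big)$ we have
$$(\partial_t+c\partial_x)|u|^2=2\operatorname{Re}(\bar uLu)+2\int G_y\,dy .$$
Since $G_{-y}(x)=-G_y(x+y)$, the last term equals $-\partial_xj_0$, where
$$j_0(x)=\int\!\!\int_0^1yG_y(x+\theta y)\,d\theta\,dy .$$
Set $\varphi(x)=h\langle hx\rangle^{-2}$, $\rho=\varphi*|u|^2$ and $j=c\rho+\varphi*j_0$. Then $\partial_t\rho+\partial_xj=2\varphi*\operatorname{Re}(\bar uLu)$. Using $\varphi(x+z)\le\langle hz\rangle^2\varphi(x)$ and $2|ab|\le|a|^2+|b|^2$, we get
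$$|\varphi*j_0|\le\rho\int|yk(y)|\langle hy\rangle^2dy\le C_0\delta\omega_I^2\rho .$$
So $\rho$ is an $I$-density. Finally, $u$ is reproduced by convolution with a kernel bounded by $C\varphi$, so $|u|^2\lesssim\rho$ by Cauchy–Schwarz. Multiply $\rho$ by a constant.

(b) Normalize $[\rho]=[\tilde\rho]=1$ and suppose that $J_I$ lies to the right of $J_{I'}$. The function $\mathcal M(t)=\iint_{x>y}\rho(t,x)\tilde\rho(t,y)\,dx\,dy$ is locally absolutely continuous and takes values in $[0,1]$. Its derivative is $\int(j\tilde\rho-\rho\tilde j)\,dx$ plus an error of $L^1_t$ norm at most $2$. Since $j\tilde\rho-\rho\tilde j\ge\nu\rho\tilde\rho$, integration in $t$ proves (b). ∎

Define
$$\|H\|_{N_I}=\sup_{[\rho]\le1}\iint|H|\sqrt\rho,\qquad \|u\|_{T_I}=\sup_{\|H\|_{N_I}\le1}\iint|uH|,$$
where $\rho$ ranges over $I$-densities. Thus $|u|^2\le\rho$ implies $\|u\|_{T_I}\le[\rho]^{1/2}$.

Let $Z_I$ consist of the functions with spectrum in $I$ for which
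$$\|u\|_{Z_I}=\|u\|_V+\|u\|_{T_I}<\infty .$$
All these norms are invariant under space-time translations, so convolution with a finite measure is bounded on them. Multiplication by $1_{[a,b)}(t)$ is bounded on $Z_I$. Conjugation maps $Z_I$ isometrically onto $Z_{-I}$.

**Lemma 5.** (a) $\|uv\|_2\lesssim\operatorname{dist}(J_I,J_{I'})^{-1/2}\|u\|_{T_I}\|v\|_{T_{I'}}$.

(b) Every $2$-atom with spectrum in $I$ has $Z_I$ norm $O(1)$.

(c) Let $P$ be a multiplier with symbol supported in $I$ and kernel of $L^1$ norm at most $1$. For $F\in L^1_tL^2_x$,
$$\Big\|\int_0^tU(t-s)PF(s)\,ds\Big\|_{Z_I}\lesssim\sup_{\|z\|_{Z_I}\le1}\Big|\iint F\bar z\Big| .$$

*Proof.* (a) Let $\|G\|_2=\|u\|_{T_I}=1$, and let $C=(3/\nu)^{1/2}$ with $\nu$ as in Lemma 4. For every $I'$-density with $[\tilde\rho]\le1$, Lemma 4(b) gives $\|G\sqrt{\tilde\rho}\|_{N_I}\le C$, and so $\iint|Gu|\sqrt{\tilde\rho}\le C$. This says that $\|Gu\|_{N_{I'}}\le C$. Hence $\iint|Guv|\le C\|v\|_{T_{I'}}$.

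(b) The $V$ bound is clear. An atom $A$ satisfies $|A|^2\le\sum_k|U(t)\phi_k|^2$. Apply Lemma 4(a) to each free wave and add the densities.

(c) The $V$ norm is bounded by a constant times $\sup_A|\iint F\,\overline{P^*A}|$, taken over $2$-atoms $A$. So (b) gives the $V$ estimate.

For the $T_I$ norm, by monotone convergence it suffices to pair the integral with a bounded, compactly supported $H$ such that $\|H\|_{N_I}\le1$. We may replace $\int_0^t$ by $\int_{-\infty}^t$, because the difference is a free wave whose $L^2$ norm obeys the same bound by atoms. The pairing is then $\iint F\bar z$, where
$$z(s)=\int_s^\infty U(s-t)P^*H(t)\,dt .$$
It remains to show $\|z\|_{Z_I}\lesssim1$. By (b), $\|z\|_V\lesssim\sup_A\iint|H||PA|\lesssim1$. Since $Lz=-P^*H$, Lemma 4(a) gives a density $\rho\ge|z|^2$ with $[\rho]<\infty$ and
$$[\rho]\lesssim1+\iint\sqrt\rho\,|P^*H|\le1+[\rho]^{1/2}.$$
Hence $[\rho]\lesssim1$, and so $\|z\|_{T_I}\lesssim1$. ∎

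### 2.3. Modulation cutoffs

Suppose that $u\in Z_I$ has spectrum in $\{|\omega(\xi)-\alpha-c\xi|\le M\}$. Let $Q$ be the space-time multiplier $\chi((\tau+\alpha+c\xi)/M)$. If $\chi(\tau)=\int k(h)e^{-i\tau h}dh$, then
$$Qu(t,x)=\int Mk(Mh)e^{-i\alpha h}u(t-h,x-ch)\,dh .$$
So $Q$ is uniformly bounded on $Z_I$ and on every $L^q$.

**Lemma 6.** (a) $\|u-Qu\|_2\lesssim\min\big(M^{-1/2}\|u\|_V,\ M^{-1}\|Lu\|_2\big)$.

(b) Let $u_1,\dots,u_5$ be as above, with parameters $\alpha_j$ and common $c,M$. Suppose that one of them has bounded support in time and that $|\sum\alpha_j|>10M$. Then
$$\iint\prod_ju_j=\sum_j\iint\Big(\prod_{i<j}Q_iu_i\Big)(u_j-Q_ju_j)\Big(\prod_{i>j}u_i\Big).$$

*Proof.* The profile of $u-Qu$ is
$$\int Mk(Mh)e^{ih(\omega(D)-\alpha-cD)}\big(f(t)-f(t-h)\big)\,dh .$$
Splitting time into intervals of length $|h|$ gives $\|f-f(\cdot-h)\|_2\le|h|^{1/2}\|u\|_V$. The same norm is also at most $|h|\|Lu\|_2$. This proves (a).

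For (b), the function $\prod Q_ju_j$ is integrable. Its Fourier transform is supported in $\{|\tau+c\xi+\sum\alpha_j|\le10M\}$, which excludes the origin. So its integral vanishes, and the identity follows by telescoping. ∎

## 3. The quintilinear estimate

**Proposition 7.** Fix $\delta$ small enough. For $j=1,\dots,5$ let $u_{j,I}\in Z_I$ and $a_j=(a_{j,I})_I\in\ell^2$. Suppose that four of the five families satisfy
$$m_I\|u_{j,I}\|_{Z_I}+1_{|\xi_I|\le1}|\xi_I|^{-1}\|Lu_{j,I}\|_2\le a_{j,I}. \tag{7}$$
Suppose that the remaining family has bounded support in time and satisfies
$$m_I\|u_{j,I}\|_{Z_I}\le\min(1,|\xi_I|)^{2/3}a_{j,I}. \tag{8}$$
Then
$$\sum_{I_1,\dots,I_5}\Big|\iint\prod_ju_{j,I_j}\Big|\lesssim\prod_j\|a_j\|_{\ell^2}.$$

We first treat the interaction between the inflection points.

**Lemma 8.** Let $\sigma_1,\dots,\sigma_4\in\{\pm1\}$ have sum zero. Let $\|v_j\|_{Z_{I_j}}\le1$, where $I_j$ lies within $1/10$ of $\sigma_j\sqrt3$. Let $(w_I)$, with bounds $(a_I)$, satisfy (7) or (8). Suppose that one of the five factors has bounded support in time. Then
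$$\sum_{I\subset[-1/10,1/10]}\Big|\iint w_Iv_1v_2v_3v_4\Big|\lesssim\|a\|_{\ell^2}.$$

*Proof.* For dyadic $\lambda\le1$ put
$$v_j^{\le\lambda}=\chi\big((D-\sigma_j\sqrt3)/\lambda\big)v_j,\qquad v_j^\lambda=v_j^{\le\lambda}-v_j^{\le\lambda/2},\qquad \Pi_\lambda=\prod_jv_j^{\le\lambda}.$$
Thus $\Pi_1=v_1v_2v_3v_4$.

*Estimates near $\pm\sqrt3$.* For $q\ge2$ we have $\sum_\lambda\|\phi^\lambda\|_2^q\lesssim\|\phi\|_2^q$. Applying this to atoms shows that $(\|v_j^\lambda\|_{U^{8/3}})_\lambda$ is bounded in $\ell^{8/3}\subset\ell^4$. Therefore
$$\beta_\lambda:=\sum_j\sum_{\nu\le\lambda}(\nu/\lambda)^{1/8}\|v_j^\nu\|_{U^{8/3}}\qquad\text{satisfies}\qquad\sum_\lambda\beta_\lambda^4\lesssim1 .$$
By Bernstein's inequality and (4),
$$\|v_j^{\le\lambda}\|_\infty\lesssim\lambda^{1/2}\beta_\lambda,\qquad\|v_j^\lambda\|_6\lesssim\lambda^{-1/6}\beta_\lambda,\qquad\|v_j^{\le\lambda}\|_8\lesssim1. \tag{9}$$

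If $d=||\xi|-\sqrt3|\le1/10$, then (3) gives $0.08d^2\le\omega'(\xi)+1/8\le0.11d^2$. So for $\nu\le\lambda/8$ the velocities of $v_i^\lambda$ and $v_j^\nu$ differ by $\gtrsim\lambda^2$. A product of normalized free waves with these spectra is $O(\lambda^{-1})$ in $L^2$ and $O((\lambda\nu)^{1/2})$ in $L^\infty$. It is therefore $O(\lambda^{-1/2}(\nu/\lambda)^{1/8})$ in $L^{8/3}$. Transferring this to $U^{8/3}$ and summing in $\nu$ gives
$$\|v_i^\lambda v_j^{\le\lambda/8}\|_{8/3}\lesssim\lambda^{-1/2}\beta_\lambda^2. \tag{10}$$

The difference $\Pi_\lambda-\Pi_{\lambda/2}$ is a sum of four terms $v_i^\lambda\tilde v_j\tilde v_k\tilde v_l$, where each $\tilde v$ is $v^{\le\lambda}$ or $v^{\le\lambda/2}$. We claim that
$$\|v_i^\lambda\tilde v_j\tilde v_k\|_2\lesssim\lambda^{-1/2}\beta_\lambda^2. \tag{11}$$
To see this, split each $\tilde v$ into $v^{\le\lambda/8}$ and at most three pieces $v^\nu$ with $\nu\sim\lambda$. If a factor $v^{\le\lambda/8}$ occurs, use (10) and the $L^8$ bound. Otherwise use three $L^6$ bounds.

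Write $\mu=|\xi_I|$. The velocities of $w_I$ are near $1$, and those of $v_l$ are near $-1/8$. So Lemma 5(a) gives
$$\|w_Iv_l^{\le\lambda}\|_2\lesssim\mu^{1/6}a_I. \tag{12}$$
This remains true if modulation cutoffs are applied to the factors.

Choose a dyadic $\lambda_I\le1$ with $\lambda_I\sim\mu^{1/3}$, small enough that
$$|\omega(\xi)-\sigma_j\alpha_*+\xi/8|\le\mu/20\qquad\text{for }|\xi-\sigma_j\sqrt3|\le2\lambda_I .$$

*The scales $\lambda>\lambda_I$.* By (11), (12) and Schur's test,
$$\sum_I\Big|\iint w_I(\Pi_1-\Pi_{\lambda_I})\Big|\lesssim\sum_I\sum_{\lambda>\lambda_I}(\lambda_I/\lambda)^{1/2}a_I\beta_\lambda^2\lesssim\|a\|_{\ell^2}.$$

*The term $\iint w_I\Pi_{\lambda_I}$.* Apply Lemma 6(b) with $w_I$ listed first, $c=-1/8$ and $M=\mu/20$. The parameters are $\omega_I+\xi_I/8$ for $w_I$ and $\sigma_j\alpha_*$ for $v_j^{\le\lambda_I}$. Their sum has modulus at least $\mu>10M$.

Suppose that $1-Q$ falls on some $v_j^{\le\lambda_I}$. Use Lemma 6(a), (12) and two $L^\infty$ bounds from (9). The result is
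$$\lesssim\mu^{-1/2}\cdot\mu^{1/6}a_I\cdot\lambda_I\beta_{\lambda_I}^2\sim a_I\beta_{\lambda_I}^2,$$
which sums to $O(\|a\|_{\ell^2})$.

Suppose that $1-Q$ falls on $w_I$. Either (7) or (8), together with Lemma 6(a), gives $\|w_I-Qw_I\|_2\lesssim a_I$. So the term is $\lesssim a_I\|1_{-I}(D)\Pi_{\lambda_I}\|_2$. By (11), $\|\Pi_1-\Pi_{\lambda_I}\|_{L^2_tL^1_x}\lesssim\lambda_I^{-1/2}$. Bernstein's inequality then gives
$$\|1_{-I}(D)\Pi_{\lambda_I}\|_2\lesssim\|1_{-I}(D)\Pi_1\|_2+\mu^{1/3}.$$
This is square summable in $I$, because $\|\Pi_1\|_2\le\prod\|v_j\|_8\lesssim1$. ∎

*Proof of Proposition 7.* We use a small absolute constant $\kappa\le10^{-5}$, and take $\delta$ much smaller than $\kappa$. Constants in norm estimates may depend on both.

A term $\Lambda=\iint\prod u_{j,I_j}$ vanishes unless there are $\xi_j\in I_j$ with $\sum\xi_j=0$. Fix such points. By symmetry, assume $|\xi_1|\ge\dots\ge|\xi_5|$. Then
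$$|\xi_1|\le4|\xi_2|,\qquad|\xi_5|\le\tfrac23|\xi_1| .$$
The second inequality holds because at least three of the five numbers have the same sign.

Abbreviate
$$u_j=u_{j,I_j},\quad c_j=\omega'(\xi_j),\quad\gamma_j=\gamma(\xi_j),\quad n_j=m_{I_j}\|u_j\|_{Z_{I_j}},\quad A=\prod_j a_{j,I_j},\quad\Phi=\sum_j\omega(\xi_j).$$
By (7) and (8),
$$\prod_j n_j\lesssim\min(1,|\xi_1|)^{2/3}A. \tag{13}$$

For the terms not covered by Lemma 8 we prove $|\Lambda|\lesssim\Gamma A$, where $\sup_{I_1}\sum_{I_2,\dots,I_5}\Gamma<\infty$. This suffices: bound $a_3,a_4,a_5$ in $\ell^\infty$ and apply Cauchy–Schwarz in the comparable cells $I_1,I_2$. The choice $\Gamma=|\xi_5/\xi_1|^{1/6}$ is admissible.

We record two estimates for later use. By (3),
$$c_i-c_j=(\gamma_i-\gamma_j)(2\gamma_i+2\gamma_j-1).$$
If $2\le|\xi_k|\le\frac23|\xi_1|$, it follows that $\operatorname{dist}(J_{I_1},J_{I_k})\gtrsim\xi_k^{-2}$. Lemma 5(a) then gives
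$$\|u_1u_k\|_2\lesssim|\xi_k/\xi_1|^{1/2}n_1n_k. \tag{14}$$
Next,
$$|\Phi|\ge\kappa\quad\Longrightarrow\quad|\Lambda|\lesssim A. \tag{15}$$
For this, apply Lemma 6 with $c=0$, $\alpha_j=\omega(\xi_j)$ and $M=\kappa/20$. Put $u_j-Q_ju_j$ in $L^2$ and the other four factors in $L^8$.

**Case 1: $|\xi_1|\le1$ or $|\xi_5|\ge2$.** No cell is special. Put $u_2,u_3,u_4$ in $L^6$ and $u_1u_5$ in $L^2$. If $|\xi_5|\ge2$, use (14). If $|\xi_1|\le1$, then $\operatorname{dist}(J_{I_1},J_{I_5})\gtrsim\xi_1^2$, and (13) gives
$$|\Lambda|\lesssim|\xi_1|^{-1}|\xi_1\xi_5|^{1/6}\prod_j n_j\lesssim|\xi_5/\xi_1|^{1/6}A .$$

From now on $|\xi_1|>1$ and $|\xi_5|<2$. Then $\Gamma_0=|\xi_5|^{1/6}|\xi_1|^{-1/2}$ is admissible. Call a pair $\{i,j\}$ *separated* if $|c_i-c_j|\ge\kappa$. For such a pair, Lemma 5(a) gives
$$\|u_iu_j\|_2\lesssim n_in_j/(m_{I_i}m_{I_j}).$$

**Case 2: there are two disjoint separated pairs.** Put both products in $L^2$. For the remaining factor use $\|u_j\|_\infty\lesssim\min(1,|\xi_j|^{2/3})n_j$. At least one of the indices $1,2$ lies in a pair and contributes $O(|\xi_1|^{-1/2})$. The index $5$ contributes $O(|\xi_5|^{1/6})$ wherever it lies. So $|\Lambda|\lesssim\Gamma_0A$.

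If Case 2 fails, then four of the $c_j$ lie in an interval of length $\kappa$. Indeed, after sorting the $c_j$, one can pair the first with the fourth and the second with the fifth. Call these four indices the *cluster*, and call the other index $e$.

**Case 3: the cluster contains a special cell.** By (3), each cluster frequency is $\pm\sqrt3+O(\sqrt\kappa)$. Let $n\in\{0,\pm2,\pm4\}$ be the sum of the four signs. Then $\xi_e=-n\sqrt3+O(\sqrt\kappa)$. There are only finitely many choices of the cluster cells.

If $n=0$, apply Lemma 8. If $n\ne0$, there are finitely many terms, and
$$\Phi=n\sqrt3\Big(\frac14-\frac1{1+3n^2}\Big)+O(\sqrt\kappa).$$
So (15) applies.

**Case 4: the cluster contains no special cell, and $e$ is separated from every member of it.** Pair $e$ with a cluster member so that the pair contains the index $1$. If $|\xi_5|\le1/2$, then $c_5-c_1\ge12/25$. In that event $e\in\{1,5\}$, and we choose the pair $\{1,5\}$. Put the pair in $L^2$ and the other three factors in $L^6$. This gives $|\Lambda|\lesssim\Gamma_0A$.

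In the remaining cases all five $c_j$ lie within $2\kappa$ of each other.

**Case 5: $|\xi_1|\le100$.** Every $c_j$ is at most $2\kappa$, so every $|\xi_j|\ge1/2$, and there are finitely many terms. We claim that $|\Phi|\ge\kappa$ if $\kappa$ is small enough, so that (15) applies.

If not, compactness gives a nonzero quintuple with all $c_j$ equal and $\sum\xi_j=\sum\gamma_j\xi_j=0$. By (3), the $\gamma_j$ take at most two values. The two linear equations then force the $\xi_j$ to sum to zero within each class of equal $\gamma_j$. Some class has an odd number of members, all of the same modulus, so that modulus is $0$. Thus every $c_j$ equals $1$ and every $\xi_j$ is $0$, a contradiction.

**Case 6: $|\xi_1|>100$.** Every $|c_j|$ is at most $2\cdot10^{-4}$. By (3), each $j$ satisfies one of two alternatives:

- $|\xi_j|\ge49$;
- $||\xi_j|-1|\le0.01$, and then $0.49\le|\omega(\xi_j)|\le0.5$.

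In particular no cell is special. The first alternative holds exactly for $j\le k$, where $2\le k\le4$. The indices $j>k$ range over finitely many cells.

If $|\xi_k|\le\frac23|\xi_1|$, then (14) and three $L^6$ bounds give the admissible factor $\Gamma=|\xi_k/\xi_1|^{1/2}$.

If $|\xi_k|>\frac23|\xi_1|$, then $k\ne3$, since otherwise $|\xi_1+\xi_2+\xi_3|>|\xi_1|/3>|\xi_4+\xi_5|$. So one or three frequencies are near $\pm1$, and $|\Phi|\ge0.48-4/49$. Now (15) applies, and there are $O(1)$ such terms for each $I_1$. ∎

## 4. Proof of Theorem 1

Let $X^s$ be the space of $u\in C(\mathbb R;L^2)$ for which
$$\|u\|_{X^s}^2=\sum_I\langle\xi_I\rangle^{2s-1}\Big(m_I\|P_Iu\|_{Z_I}+1_{|\xi_I|\le1}|\xi_I|^{-1}\|LP_Iu\|_2\Big)^2$$
is finite, and let $X=X^{1/2}$. This norm controls $L^\infty_t\mathcal H^s$ and is lower semicontinuous under convergence in $L^\infty_tL^2_x$. So $X^s$ is complete.

By Lemma 5(b), (5) and the Littlewood–Paley inequality,
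$$\|U(t)u_0\|_{X^s}\lesssim\|u_0\|_{\mathcal H^s},\qquad\|u\|_8\lesssim\|u\|_X .$$
Every $u\in X^s$ scatters in $\mathcal H^s$. Indeed, each $P_If$ has finite $2$-variation, hence limits at $\pm\infty$, and dominated convergence applies to the sum over $I$.

Let $F=u_1u_2u_3u_4$ and $\mathcal N(u_1,\dots,u_4)=-i\int_0^tU(t-t')\omega(D)F(t')\,dt'$. We claim that
$$\|\mathcal N\|_{X^s}\lesssim_s\sum_j\|u_j\|_{X^s}\prod_{k\ne j}\|u_k\|_X. \tag{16}$$
The part of the norm involving $L$ is $\lesssim\|F\|_2\le\prod\|u_j\|_8$.

For the other part, first replace $F$ by $F_T=1_{[-T,T)}F$ and call the result $\mathcal N_T$. The multiplier $\omega_I^{-1}\omega(D)P_I$ has a kernel bounded in $L^1$. By Lemma 5(c), there are $z_I$ with $\|z_I\|_{Z_I}\le1$ and
$$\|P_I\mathcal N_T\|_{Z_I}\lesssim|\omega_I|\,\Big|\iint F_T\bar z_I\Big| .$$
Let $b\in\ell^2$ be nonnegative. Since $m_I^2|\omega_I|\sim\min(1,|\xi_I|)^{2/3}$, the family
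$$u_{5,-I}=b_Im_I|\omega_I|\,1_{[-T,T)}\bar z_I$$
satisfies (8) with $a_{5,-I}\lesssim b_I$. Expand each $u_j=\sum P_Iu_j$; these series converge in $L^8$. Proposition 7 gives
$$\sum_Ib_Im_I\|P_I\mathcal N_T\|_{Z_I}\lesssim\|b\|_{\ell^2}\prod_j\|u_j\|_X .$$
Since $\mathcal N_T=\mathcal N$ on $[-T,T]$, letting $T\to\infty$ proves (16) for $s=1/2$. For $s>1/2$, use in addition that $\langle\xi_I\rangle^{s-1/2}\lesssim\sum_{j\le4}\langle\xi_{I_j}\rangle^{s-1/2}$ in every nonzero term.

By (16), the map $u\mapsto U(t)u_0+\mathcal N(u,u,u,u)$ is a contraction on a ball of radius $C\|u_0\|_{\mathcal H^{1/2}}$ in $X$. It preserves real functions. If $\varepsilon_s$ is small, its iterates are bounded in $X^s$ by $C_s\|u_0\|_{\mathcal H^s}$, and so is the fixed point. This gives global existence, the stated bounds and scattering.

Finally, (16) shows that $u_0\mapsto u_\pm-u_0$ vanishes at $0$ and has Lipschitz constant $O(\varepsilon^3)$ on the $\varepsilon$-ball of $\mathcal H^{1/2}$. The last assertion follows from the Lipschitz inverse function theorem. ∎

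## 5. Proof of Theorem 2

From now on $\|\cdot\|_r$ is the norm of $L^r(\mathbb R_x)$. By the symmetry $(t,x)\mapsto(-t,-x)$ we may take $t\ge0$.

### 5.1. No space-time resonance has output frequency $\sqrt3$

**Lemma 9.** For all small $\eta>0$ the following holds. If $\xi=\xi_1+\dots+\xi_4$, $|\xi-\sqrt3|\le\eta$, and $|\omega'(\xi_i)-\omega'(\xi_j)|\le\eta$ for all $i,j$, then $|\omega(\xi)-\sum\omega(\xi_j)|\ge\eta$.

*Proof.* Otherwise let $\eta\to0$ and pass to a limit in $[-\infty,\infty]^4$. In the limit all velocities are equal and $\sum\omega(\xi_j)=\sqrt3/4$.

If some $\xi_j$ is infinite, the common velocity is $0$. Then every $\xi_j\in\{\pm1,\pm\infty\}$, so $\sum\omega(\xi_j)\in\frac12\mathbb Z$. This is a contradiction.

So all $\xi_j$ are finite and $\sum\xi_j=\sqrt3$. By (3), $\gamma(\xi_j)=\frac14\pm d$ for a common $d\ge0$. If $d=0$, then $\sum\xi_j$ is an even multiple of $\sqrt3$, which is false.

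If $d>0$, let $S_\pm$ be the sum of the $\xi_j$ with $\gamma(\xi_j)=\frac14\pm d$. The two equations give $S_+=S_-=\sqrt3/2$. But the terms of $S_-$ have a common modulus larger than $\sqrt3$, so $S_-=0$ or $|S_-|>\sqrt3$. ∎

Fix a small such $\eta$. Choose real smooth cutoffs as follows:

- $\chi_+$ is supported in $|\xi-\sqrt3|\le\eta$ and equals $1$ near $\sqrt3$;
- $\chi_-(\xi)=\chi_+(-\xi)$ and $\chi_*=1-\chi_+-\chi_-$;
- $\chi_0(\xi)=\chi(4\xi)$.

### 5.2. Linear estimates

Call a smooth symbol *tame* if it is a constant plus an $H^1$ function. Tame multipliers are bounded on every $L^r$, $1\le r\le\infty$. In particular $\|U(\sigma)\|_{L^r\to L^r}\lesssim\langle\sigma\rangle$.

Let $q(\xi)=\xi(\xi^2-3)/(\xi+i)^3$. This symbol is tame, and every tame symbol vanishing at $0$ and $\pm\sqrt3$ is $q$ times a tame symbol. Put
$$\|g\|_{(t)}=\langle t\rangle^{1/3}\|g\|_\infty+\langle t\rangle^{4/15}\|g\|_5+\langle t\rangle^{3/10}\|q(D)g\|_5 .$$

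**Lemma 10.**

(a) For $\theta\in C_c^\infty$, $\ \|U(t)\theta(D)g\|_{(t)}\lesssim_\theta\|g\|_1$.

(b) $\|U(t)g\|_{(t)}\lesssim\|g\|_{H^{7/4}}+\|xg\|_2$.

(c) $\|U(t)(\omega\chi_*)(D)g\|_5\lesssim t^{-3/10}\|g\|_{5/4}$ and $\|U(t)(\omega\chi_*)(D)g\|_\infty\lesssim t^{-1/2}\|g\|_{W^{1,1}}$.

*Proof.* In (a) and (b) we may assume $t\ge1$.

(a) Decompose $\theta$ dyadically according to the distance $\lambda\lesssim1$ to the zeros of $\omega''$, which are simple. By Plancherel and van der Corput, the corresponding kernels satisfy
$$\|k_\lambda\|_2\lesssim\lambda^{1/2},\qquad\|k_\lambda\|_\infty\lesssim\min(\lambda,(t\lambda)^{-1/2}).$$
Hence $\|k_\lambda\|_5\lesssim\min(\lambda^{4/5},t^{-3/10}\lambda^{-1/10})$. The sums over $\lambda$ are $O(t^{-1/3})$ in $L^\infty$ and $O(t^{-4/15})$ in $L^5$. The symbol $q$ supplies an extra factor $\lambda$, and the $L^5$ sum is then $O(t^{-3/10})$.

(b) Normalize the right side to $1$. Bounded frequencies are covered by (a). For the dyadic piece $g_N$ with $N\ge4$,
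$$\|g_N\|_2\lesssim N^{-7/4},\qquad\|g_N\|_1\lesssim\|g_N\|_2^{1/2}\|xg_N\|_2^{1/2}\lesssim N^{-7/8}.$$
Here $|\omega''|\sim N^{-3}$, so Bernstein and van der Corput give
$$\|U(t)g_N\|_\infty\lesssim\min(N^{-5/4},\,t^{-1/2}N^{5/8}).$$
The sum over $N$ is $O(t^{-1/3})$. Interpolation with $L^2$ gives $\|U(t)g_N\|_5\lesssim t^{-3/10}N^{-13/40}$, which is also summable.

(c) For $N\in2^{\mathbb Z}$, consider the piece of the operator with $|\xi|\sim N$. Its norm on $L^2$ is $O(\min(N,N^{-1}))$. On its support $|\omega''|\gtrsim\min(N,N^{-3})$, so its $L^1\to L^\infty$ norm is $O(t^{-1/2}N^{1/2})$.

By interpolation, its $L^{5/4}\to L^5$ norm is $O(t^{-3/10}\min(N^{7/10},N^{-1/10}))$. Its $W^{1,1}\to L^\infty$ norm is $O(t^{-1/2}\min(N^{1/2},N^{-1/2}))$. Both bounds are summable in $N$. ∎

### 5.3. The bootstrap

Let $p=4$. For $T\ge0$ set
$$K=\varepsilon+\sup_{0\le s\le t\le T}\Big(\|u(t)\|_{(t)}+\langle s\rangle^{1/5}\|f(t)-f(s)\|_2\Big).$$
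This is continuous in $T$ and is $O(\varepsilon)$ at $T=0$. We show that
$$K\le\tfrac12\quad\Longrightarrow\quad K\lesssim\varepsilon+K^4. \tag{17}$$
By conservation of the $H^1$ norm and interpolation,
$$\|u\|_{H^1}\le K,\qquad\|u\|_\infty^3\le K^3\langle t\rangle^{-1},\qquad\|u\|_6^3\le K^3\langle t\rangle^{-5/6},\qquad\|u\|_{10}^3\le K^3\langle t\rangle^{-9/10}. \tag{18}$$

**Step 1: frequencies away from $\pm\sqrt3$.** We have
$$\|u^4\|_{5/4}\le K^4\langle t\rangle^{-16/15},\qquad\|u^4\|_{W^{1,1}}\lesssim\|u\|_{H^1}\|u\|_6^3\lesssim K^4\langle t\rangle^{-5/6}.$$
Moreover
$$\int_0^t(t-s)^{-3/10}\langle s\rangle^{-16/15}ds\lesssim\langle t\rangle^{-3/10},\qquad\int_0^t(t-s)^{-1/2}\langle s\rangle^{-5/6}ds\lesssim\langle t\rangle^{-1/3}.$$
So Duhamel's formula and Lemma 10(b),(c) give $\|\chi_*(D)u(t)\|_{(t)}\lesssim\varepsilon+K^4$.

**Step 2: waves with different velocities separate.** Let $\theta$ be a constant plus a $C_c^\infty$ function, and let $W=W(\theta)$ be the closure of $\omega'(\operatorname{supp}\theta)$. We claim that, for $0<r<1$,
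$$\|\theta(D)u(t)\|_{L^2(\operatorname{dist}(x,tW)\ge rt)}\lesssim_{\theta,r}K\langle t\rangle^{-1/5}. \tag{19}$$
We may assume $t\ge1$. Put $R=rt/4$ and $s=R/32$.

The function $u$ solves the linear equation $y_t=-i\omega(D)((1+u^3)y)$. By (18), the flow of this equation from time $0$ to time $s$ has norm at most $\langle s\rangle^{1/2}$ on $L^2$. The kernel of $\omega(D)$ has modulus $\frac12e^{-|x|}$, so the same flow has norm at most $e^{4s}$ on $L^2(e^{|x|}dx)$. Splitting $u_0$ at $|x|=R/2$, we get
$$\|u(s)\|_{L^2(|x|>R)}\lesssim\varepsilon e^{-R/2+4s+R/4}+\varepsilon R^{-1}\langle s\rangle^{1/2}\lesssim\varepsilon t^{-1/2}.$$
By the definition of $K$, it follows that
$$u(t)=U(t-s)\big[1_{|x|\le R}\,u(s)\big]+O_{L^2}(Kt^{-1/5}).$$

If $\operatorname{dist}(x,tW)\ge rt$ and $|x'|\le R$, then $z=x-x'$ satisfies $d(z):=\operatorname{dist}(z,(t-s)W)\ge rt/2$. On this region, two integrations by parts show that the kernel of $U(t-s)\theta(D)$ is $O(d(z)^{-2})$. The resulting integrals converge because each term contains a derivative of $\theta$ or of $\omega'$. So the kernel has $L^1$ norm $O(1/t)$ on the region, and Young's inequality proves (19).

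Now let $g_j=\theta_j(D)u$, $1\le j\le4$, with symbols of this type. Suppose that two of the sets $W(\theta_j)$ are disjoint. For small $r$, every $x$ lies in the region (19) for one of those two factors. Put that factor in $L^2$ and the other three in $L^\infty$ or in $L^6$. This gives
$$\|g_1g_2g_3g_4\|_2\lesssim K^4\langle t\rangle^{-6/5},\qquad\|g_1g_2g_3g_4\|_1\lesssim K^4\langle t\rangle^{-31/30}. \tag{20}$$

**Step 3: the rate of scattering.** Write $u=w+v+\bar v+g$, where $w=\chi_0(D)u$ and $v=\chi_+(D)u$. Call a function *good* if its $L^5$ norm is $O(K\langle t\rangle^{-3/10})$. Both $g$ and $w_x$ are good, because their symbols vanish at $0$ and $\pm\sqrt3$. By the $L^{10}$ bound in (18), a good function times three factors taken from $w,v,\bar v,g$ is $O(K^4\langle t\rangle^{-6/5})$ in $L^2$.

Expand $\omega(D)u^4$. The following terms are $O(K^4\langle t\rangle^{-6/5})$ in $L^2$:

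- those containing $g$;
- the term $\omega(D)w^4$, since $\|\omega(D)w^4\|_2\le4\|w^3w_x\|_2$;
- those containing $w$ and one of $v,\bar v$, by (20).

There remain the terms $\omega(D)F$ with $F=v^k\bar v^{4-k}$. Put $n=2k-4$ and
$$L_n=\partial_t-\tfrac18\partial_x+in\alpha_*,\qquad d_n(\xi)=\omega(\xi)+\tfrac18\xi-n\alpha_*,$$
so that $L-L_n=id_n(D)$. We use the same notation for $n=\pm1$.

Since $d_1(\sqrt3)=0$, the function $L_1v=Lv-id_1(D)v$ is good. So is its conjugate $L_{-1}\bar v$. By the Leibniz rule, $\|L_nF\|_2\lesssim K^4\langle t\rangle^{-6/5}$.

The spectrum of $F$ lies within $4\eta$ of $n\sqrt3$. On that set $\omega/d_n$ agrees with some $b_n\in C_c^\infty$. Indeed, $\omega/d_0=8/(9+\xi^2)$, and for $n=\pm2,\pm4$ we have
$$d_n(n\sqrt3)=n\sqrt3\Big(\frac1{1+3n^2}-\frac14\Big)\ne0 .$$
Therefore
$$i\omega(D)F=L\,b_n(D)F-b_n(D)L_nF .$$
In the formula $f(t)-f(s)=\int_s^tU(-t')Lu\,dt'$, the first term on the right gives only boundary terms. These are controlled by $\|F(t')\|_2\lesssim K^4\langle t'\rangle^{-1}$. Altogether,
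$$\|f(t)-f(s)\|_2\lesssim K^4\langle s\rangle^{-1/5}.$$

**Step 4: frequencies near $\sqrt3$.** Choose a finite partition $1=\sum\theta_k$ into symbols as in Step 2, with $\operatorname{diam}W(\theta_k)\le\eta/2$. This is possible because $\omega'\to0$ at infinity. Expand $u^4$ into products $g_1g_2g_3g_4$ accordingly. If two of the four sets $W$ are disjoint, use the $L^1$ bound in (20).

Otherwise all velocities differ by at most $\eta$. By Lemma 9, the phase $\Psi=\omega(\xi)-\sum\omega(\xi_j)$ satisfies $\eta\le|\Psi|\le3$ at all frequencies that contribute to $\chi_+(D)\prod g_j$. Choose a Schwartz function $h$ with $\int h(\sigma)e^{i\sigma\Psi}d\sigma=1/(i\Psi)$ for $\eta\le|\Psi|\le3$. Put
$$B(g_1,\dots,g_4)=\int h(\sigma)\,U(-\sigma)\chi_+(D)\prod_jU(\sigma)g_j\,d\sigma .$$
Since $\|U(\sigma)\|_{L^r\to L^r}\lesssim\langle\sigma\rangle$, the operator $B$ obeys Hölder's inequalities up to a constant. Its symbol is $\chi_+(\xi)/(i\Psi)$, so
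$$\chi_+(D)\prod_jg_j=LB(g_1,\dots,g_4)-\sum_jB(g_1,\dots,Lg_j,\dots,g_4).$$
Estimate each $B$ in $L^1$ by placing one argument in $L^2$ and three in $L^6$. Use (18) and $\|Lg_j\|_2\lesssim K^4\langle t\rangle^{-1}$.

Since $Lv=-i\omega(D)\chi_+(D)u^4$, we obtain
$$Lv=L\mathcal B+G,\qquad\|\mathcal B(t)\|_1\lesssim K^4\langle t\rangle^{-5/6},\qquad\|G(t)\|_1\lesssim K^4\langle t\rangle^{-31/30},$$
where $\mathcal B$ and $G$ have spectrum in $\operatorname{supp}\chi_+$. Thus
$$v(t)=U(t)\big(v(0)-\mathcal B(0)\big)+\mathcal B(t)+\int_0^tU(t-s)G(s)\,ds .$$
Apply Bernstein's inequality to $\mathcal B(t)$ and Lemma 10(a) to the other terms. For $0<a<1$ we have $\int_0^t\langle t-s\rangle^{-a}\langle s\rangle^{-31/30}ds\lesssim\langle t\rangle^{-a}$. Hence $\|v(t)\|_{(t)}\lesssim\varepsilon+K^4$. The conjugate identity gives the same bound for $\bar v$.

Steps 1, 3 and 4 prove (17) for $p=4$.

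**Higher powers.** For $p\ge5$, Step 1 is unchanged, because $|u|\le1$. In addition,
$$\|u^p\|_1+\|u^p\|_2\le\|u\|_5^5+\|u\|_\infty^4\|u\|_2\lesssim K^5\langle t\rangle^{-4/3}.$$
So the conclusions of Steps 3 and 4 follow directly from Duhamel's formula and Lemma 10(a). Thus (17) holds again.

By continuity, $K\lesssim\varepsilon$ for all $T$. This gives both estimates of Theorem 2.

For $p=4$, scattering in $H^{7/4}$ follows from Theorem 1, since $\|u_0\|_{\dot H^{-1/6}}\lesssim\|u_0\|_1+\|u_0\|_2\lesssim\varepsilon$. For $p\ge5$ it follows from Gronwall's inequality and the bound $\|u^p\|_{H^{7/4}}\lesssim\|u\|_\infty^{p-1}\|u\|_{H^{7/4}}$, in which $\|u\|_\infty^{p-1}$ is integrable in time. ∎

## 6. Proof of Theorem 3

For (a) and (b) we use the known solitary waves of (1); see [10, 6]. The function $S(x)=(5/2)^{1/3}\operatorname{sech}^{2/3}(3x/2)$ solves $S''=S-S^4$. For $c>1$ or $c<0$, put
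$$S_c(x)=(c-1)^{1/3}S(kx),\qquad k=\sqrt{(c-1)/c},$$
using the real cube root. Then $cS_c''=(c-1)S_c-S_c^4$, so $S_c(x-ct)$ solves (1) with $p=4$.

The profile of this solution has Fourier transform $e^{it(\omega(\xi)-c\xi)}\hat S_c(\xi)$. The phase has finitely many critical points, so the profile tends weakly to $0$ in $L^2$. Its norm is constant and nonzero, so the solution does not scatter.

For $r>-1/2$,
$$\|S_c\|_{\dot H^r}=C_r|c-1|^{1/3}k^{r-1/2}.$$

(a) Let $c\uparrow0$. Then $k\to\infty$ and $|c-1|\to1$, so this norm tends to $0$ for every $r\in(-1/2,1/2)$. Also $\|\hat S_c\|_\infty\lesssim k^{-1}$ and $\|xS_c\|_2\lesssim k^{-3/2}$.

(b) Let $c\downarrow1$. Then $k\to0$ and $c-1\sim k^2$. So $\|S_c\|_{\dot H^r}\sim k^{r+1/6}\to0$ for every $r>-1/6$.

(c) Suppose that the estimate holds with $H^s$. Apply it to the data $\epsilon g$, where $g$ is a real Schwartz function, and let $\epsilon\to0$. For fixed $t$ we have $u(t)/\epsilon\to U(t)g$ in $H^1$. Hence
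$$\|U(t)g\|_\infty\lesssim t^{-1/3}\big(\|g\|_{H^s}+\|xg\|_2\big).$$
This extends to complex $g$ by taking real and imaginary parts.

Take a nonzero $\psi\ge0$ in $C_c^\infty(1,2)$. For large $N$, let $t=N^{2+s}$ and $\hat g(\xi)=e^{it\omega(\xi)}\psi(\xi/N)$. Then
$$\|U(t)g\|_\infty\sim N,\qquad\|g\|_{H^s}\sim N^{s+1/2},\qquad\|xg\|_2\lesssim(tN^{-2}+N^{-1})N^{1/2}\lesssim N^{s+1/2}.$$
So $N\lesssim N^{s+1/2-(2+s)/3}$ for all large $N$, which forces $s\ge7/4$. ∎

## References

1. J. Albert, *On the decay of solutions of the generalized Benjamin–Bona–Mahony equation*, J. Math. Anal. Appl. 141 (1989).
2. G. Chen, Y. Zhang, *Scattering for the quintic generalized Benjamin–Bona–Mahony equation*, arXiv:2603.01360.
3. J. Dziubański, G. Karch, *Nonlinear scattering for some dispersive equations generalizing Benjamin–Bona–Mahony equations*, Monatsh. Math. 122 (1996).
4. M. Hadac, S. Herr, H. Koch, *Well-posedness and scattering for the KP-II equation in a critical space*, Ann. Inst. H. Poincaré Anal. Non Linéaire 26 (2009), Section 2.
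5. M. Ifrim, D. Tataru, *Global solutions for 1D cubic defocusing dispersive equations, Part IV: general dispersion relations*, arXiv:2410.10052.
6. H. Kalisch, N. T. Nguyen, *Stability of negative solitary waves*, Electron. J. Differential Equations 2009, No. 158.
7. S. Kim, C. Kwak, *Well-posedness issues for the generalized Benjamin–Bona–Mahony equation*, arXiv:2603.21060.
8. H. Koch, J. L. Marzuola, *Small data scattering and soliton stability in $\dot H^{-1/6}$ for the quartic KdV equation*, arXiv:1001.4747.
9. H. Koch, D. Tataru, *Dispersive estimates for principally normal pseudodifferential operators*, Comm. Pure Appl. Math. 58 (2005).
10. P. Souganidis, W. Strauss, *Instability of a class of dispersive solitary waves*, Proc. Roy. Soc. Edinburgh Sect. A 114 (1990).
11. A. G. Morgan, *Scattering for the quartic generalized Benjamin–Bona–Mahony equation*, arXiv:2402.09605.
12. F. Planchon, L. Vega, *Bilinear virial identities and applications*, arXiv:0712.4076.
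13. J. Shatah, *Normal forms and quadratic nonlinear Klein–Gordon equations*, Comm. Pure Appl. Math. 38 (1985).
14. W. Strauss, *Nonlinear scattering theory at low energy*, J. Funct. Anal. 41 (1981).
15. T. Tao, *Scattering for the quartic generalised Korteweg–de Vries equation*, arXiv:math/0605357.
16. S. Wang, Y. Zhou, *Physical space approach to wave equation bilinear estimates revisit*, arXiv:2303.13081.
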